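\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{fact}[theor]{Fact}
\newtheorem{observation}[theor]{Observation}
\newtheorem{terminologyandnotation}[theor]{Terminology and notation}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\es}{\emptyset}
\newcommand{\Forb}{\mathbf{Forb}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill $\square$\medskip}

\title[Limit laws for $H$-free graphs]{Limit laws and non-convergence for $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Forb(H)$ be the class of labelled graphs with no subgraph isomorphic to $H$. Koponen proved a first-order limit law for $\Forb(H)$ when $H$ is a complete multipartite graph with a part of size one. These graphs have a colour-critical vertex, and we determine for which values of the criticality the limit law extends to all non-bipartite graphs with such a vertex. It holds for every $H$ of criticality at most 2. For each $c\geq 3$ it fails for some $H$ of criticality $c$. We also give, for every chromatic number at least 3, an explicit $H$ and a sentence whose probability in $\Forb(H)$ has lower limit 0 and upper limit 1. For these $H$ no algorithm separates the almost surely true sentences from the almost surely false ones. The smallest of them has 11 vertices.
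\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

\noindent
By the theorem of Glebskii, Kogan, Liogonkii and Talanov \cite{Gleb} and of Fagin \cite{Fag}, each first-order sentence is true in almost all finite graphs or false in almost all of them. Much subsequent work asks what remains of this when the graphs have to obey a constraint. Let $\mb K_n$ be a set of graphs on $[n]=\{1,\ldots,n\}$. The class $\bigcup_n\mb K_n$ has a {\em limit law} if the proportion of members of $\mb K_n$ satisfying $\varphi$ converges for each first-order sentence $\varphi$, and a {\em zero-one law} if all the limits are 0 or 1. There are limit laws for graphs of bounded maximum degree \cite{Kop12} and for addable minor-closed classes \cite{HMNT}. On the other hand, Shelah and Spencer \cite{SS} found non-convergent sentences for binomial random graphs with edge probability $n^{-\alpha}$, where $\alpha\in(0,1)$ is rational. M\"uller and Noy \cite{MN} did the same for perfect graphs.

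Our constraint is the exclusion of a single subgraph. Write $\Forb_n(H)$ for the set of {\em $H$-free} graphs on $[n]$, those with no subgraph (induced or not) isomorphic to $H$, and put $\Forb(H)=\bigcup_n\Forb_n(H)$. Kolaitis, Pr\"omel and Rothschild \cite{KPR} proved a zero-one law when $H$ is a clique on at least three vertices. By work of Pr\"omel and Steger \cite{PS} it extends to all non-bipartite $H$ whose chromatic number drops when a suitable edge is removed.

More generally, a vertex of $H$ is {\em colour-critical} if the chromatic number can be lowered by removing edges at that vertex. If $H$ has such a vertex, its {\em criticality} is the least number of edges, all at one vertex, whose removal lowers the chromatic number. An {\em $(l,d)$-partition} of a graph is a partition of its vertices into $l$ possibly empty parts, each inducing a graph of maximum degree at most $d$. Let $\mb P_n(l,d)$ consist of the graphs on $[n]$ which have one. Our starting points are the theorem of Hundack, Pr\"omel and Steger and the limit law of Koponen.

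\begin{theor}\label{HPS}\cite{HPS}
If $H$ has chromatic number $l+1\geq3$ and criticality $d+1$, then almost all members of $\Forb_n(H)$ belong to $\mb P_n(l,d)$.
\end{theor}

\begin{theor}\label{Kop}\cite{Kop13}
The class $\bigcup_n\mb P_n(l,d)$ has a limit law for all $l\geq1$ and $d\geq0$, and a zero-one law if $d\leq 1$. For $l\geq2$ and all $s_1,\ldots,s_l\geq1$, the class $\Forb(K_{1,s_1,\ldots,s_l})$ has a limit law.
\end{theor}

\noindent
Together these suggest that $\Forb(H)$ has a limit law whenever $H$ has a colour-critical vertex, and perhaps for every $H$. We are not aware of an earlier counterexample to either statement. We show that both are false, and we find the criticality at which the first one breaks down. We begin with the positive result.

\begin{theor}\label{positive}
Let $H$ have chromatic number $l+1\geq3$ and criticality $d+1$. Then $\Forb(H)$ has a limit law in each of the following cases.\\
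(i) $d\leq1$. Here all the limits are rational.\\
(ii) In every $(l,d)$-partition of $H$ some part contains a cycle.
\end{theor}

\noindent
The graphs in (ii) are called simple vertex-critical by Engelberg, Samotij and Warnke \cite{ESW}, and they include $K_{1,s_1,\ldots,s_l}$. Part (ii) follows from the argument of \cite[Section 6]{Kop13}, with arbitrary cycles in the role of triangles. Part (i) needs a different proof, because the $H$-free graphs may form a vanishing proportion of $\mb P_n(l,1)$. The bound on $d$ in (i) is best possible:

\begin{theor}\label{negative}
There is $l_0$ such that for all $l\geq l_0$ and all $d\geq2$ there is a graph $H$, with chromatic number $l+1$ and criticality $d+1$, for which $\Forb(H)$ has no limit law.
\end{theor}

\noindent
Thus {\em the limit law holds for all non-bipartite graphs of criticality $c$ if and only if $c\leq2$.} In the proof of Theorem~\ref{negative} two kinds of $H$-free graphs are equally numerous up to a bounded factor. That factor oscillates because the sizes of the parts must be integers.

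Without a colour-critical vertex the limit law can fail more drastically, and for small graphs. Let $P_4$ be the path with four vertices. For $l\geq2$ let $H_l$ be the join of $l$ graphs, of which one consists of $l$ disjoint copies of $P_4$ and the others are edgeless with $l+1$ vertices each. Its chromatic number is $l+1$, and $H_2$ has 11 vertices.

\begin{theor}\label{wild}
Let $l\geq2$.\\
(i) There is a sentence whose proportion of models in $\Forb_n(H_l)$ has lower limit 0 and upper limit 1.\\
(ii) No algorithm separates the sentences true in almost all members of $\Forb_n(H_l)$ from those true in none.
\end{theor}

\noindent
The logical part of this proof follows the method of Shelah and Spencer \cite{SS}, in the form used by M\"uller and Noy \cite{MN}. The new ingredient is that one forbidden subgraph can produce the structure which that method needs.

We do not classify all $H$. In particular we do not treat bipartite $H$. Our $l_0$ is large, and we leave open whether there is a counterexample with a colour-critical vertex and small chromatic number.

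Section~\ref{partitioned} collects tools for graphs with a given partition, and Section~\ref{limitlaw} proves Theorem~\ref{positive}. In Section~\ref{prescribing} we show that finitely many constraints on the parts can be imposed by a single forbidden subgraph. This is applied in Section~\ref{resonance} to prove Theorem~\ref{negative}. Section~\ref{stars} proves Theorem~\ref{wild}.

\begin{terminologyandnotation}{\rm
Graphs are finite and simple. Formulas are first-order and, unless we say otherwise, use only adjacency and equality; see \cite{EF} for the logical background. `Almost all' refers to a proportion tending to 1. Two disjoint vertex sets are {\em joined} if all edges between them are present. The {\em join} of graphs is their disjoint union with all edges between different graphs added. The letter $c$ denotes positive constants that are independent of $n$ and may change from line to line. Logarithms are natural unless a base is shown.
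}\end{terminologyandnotation}

\section{Partitioned graphs}\label{partitioned}

\noindent
Fix $l\geq2$. It is easier to count graphs together with a partition, and here we justify doing so.

\begin{defin}{\rm
A {\em partitioned graph} is a pair $(G,\pi)$, where $G$ is a graph on $[n]$ and $\pi=(V_1,\ldots,V_l)$ is an ordered partition of $[n]$. Edges within a part are {\em inner} edges and the others are {\em cross} edges. The $G[V_i]$ are the {\em inner graphs}, and together with $\pi$ they form the {\em frame}. We call $\pi$ {\em balanced} if $\big||V_i|-n/l\big|\leq n^{2/3}$ for all $i$. A formula $\xi(x,y)$ {\em defines} $\pi$ if it holds in $G$ exactly when $x$ and $y$ lie in the same part.
}\end{defin}

\noindent
Each frame belongs to $2^{e(\pi)}$ partitioned graphs, where
\[
e(\pi)=\sum_{i<j}|V_i||V_j|=\Big(1-\frac1l\Big)\frac{n^2}2-\frac12\sum_i\Big(|V_i|-\frac nl\Big)^2 .
\]
Probabilities {\em for a frame} refer to the uniform choice among them, in which the cross edges appear independently with probability $1/2$.

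\begin{observation}\label{crude}{\rm
Let $\Omega_n$ be a set of partitioned graphs which has $2^{O(n\log n)}$ frames and contains all partitioned graphs without inner edges. Then $|\Omega_n|\geq2^{(1-1/l)n^2/2-O(1)}$, and the formula for $e(\pi)$ gives the following.\\
(a) Almost all members of $\Omega_n$ are balanced.\\
(b) A property which has probability at most $\exp(-n^{3/2})$ for each balanced frame holds for only $o(|\Omega_n|)$ members of $\Omega_n$.
}\end{observation}

\begin{lem}\label{join}
Fix a frame. For each $i$ let $\mc Y_i$ be a family of $N\geq2l$ disjoint subsets of $V_i$, each of size at most $b$. With probability at least $1-e^{-cN^2}$, where $c=c(l,b)$, there are pairwise joined sets $Y_1\in\mc Y_1,\ldots,Y_l\in\mc Y_l$.
\end{lem}

\pf
Take a prime $p$ with $N/2<p\leq N$, and index $p$ members of each family by $\mathbb Z_p$. For $x,y\in\mathbb Z_p$, try the choice which takes the member with index $x+iy$ from $\mc Y_i$. As $p>l$, two of these $p^2$ choices agree for at most one $i$. Hence they succeed independently, each with probability at least $2^{-l^2b^2}$.
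\eop

\noindent
We use a variant of the formula of \cite[Section 4]{Kop13}. For a graph $M$, let $\xi_M(x,y)$ say that there are pairwise joined sets $B_1,\ldots,B_l$, each the vertex set of a copy of $M$, such that $x$ and $y$ are adjacent to all of $B_2\cup\ldots\cup B_l$.

\begin{lem}\label{define}
Fix a frame and suppose that either
\begin{itemize}
\item[(a)] the inner graphs have maximum degree at most $d$, and $M$ is edgeless with $ld+1$ vertices, or
\item[(b)] the inner graphs are $P_4$-free, and $M$ consists of $l+1$ disjoint edges.
\end{itemize}
If each inner graph contains $N\geq3$ disjoint copies of $M$, then $\xi_M$ defines $\pi$ with probability at least $1-n^2e^{-cN}$.
\end{lem}

\pf
If $x$ and $y$ are in the same part, there are $N-2$ disjoint candidates for $(B_1,\ldots,B_l)$ which avoid $x$ and $y$, use one copy of $M$ from each part, and have $B_1$ in the part of $x$. They succeed independently with probability at least $c$. A union bound over $x,y$ proves one direction.

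Conversely, let $B_1,\ldots,B_l$ witness $\xi_M(x,y)$. It suffices to find distinct parts $U_1,\ldots,U_l$ such that no vertex of $U_j$ is joined to $B_j$, for then $x,y\in U_1$. In case (a), let $U_j$ be a part containing $d+1$ vertices of $B_j$. No vertex of $U_j$ is joined to $B_j$, and so the $U_j$ are distinct.

In case (b), let $U_j$ be a part containing two vertices of $B_j$. It contains at most one vertex joined to $B_j$, since it has no 4-cycle. So the $U_j$ are distinct, and $U_j$ contains all but at most $l-1$ vertices of $B_j$. It therefore contains disjoint edges $ab$ and $a'b'$ of $B_j$. A vertex $z\in U_j$ joined to $B_j$ would give the path $abza'$.
\eop

\begin{lem}\label{transfer}
Let $\Omega_n$ be a set of partitioned graphs closed under reordering the parts, and let $\mb X_n$ be the set of underlying graphs. Suppose that in almost all members of $\Omega_n$ the partition is balanced and is defined by a fixed formula. Then $|\Omega_n|\sim l!\,|\mb X_n|$, and each property of graphs has the same proportion, up to $o(1)$, in $\Omega_n$ and in $\mb X_n$.
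\end{lem}

\pf
A graph in $\mb X_n$ underlies either exactly $l!$ members with the stated property or none. The graphs of the second kind are at most as many as the $o(|\Omega_n|)$ members without the property.
\eop

\noindent
If $H$ has chromatic number $l+1$ and criticality $d+1$, we let $\Omega_n(H)$ be the set of $(G,\pi)$ such that $G$ is $H$-free and $\pi$ is an $(l,d)$-partition of $G$. Observation~\ref{crude} applies to this set. By Theorem~\ref{HPS}, almost all $H$-free graphs underlie a member of it.

\section{A limit law}\label{limitlaw}

\noindent
In this section we prove Theorem~\ref{positive}. Let $h$ be the number of vertices of $H$.

\subsection{Proof of part (ii)}
A random graph on $m$ vertices with maximum degree at most $d$ has no cycle of length at most $h$ with probability bounded away from 0. This is trivial for $d\leq1$. For $d\geq2$ it follows from the joint Poisson limit for the numbers of short cycles in \cite{Kop12}. By Observation~\ref{crude} and Lemmas~\ref{define} and~\ref{transfer}, a proportion bounded away from 0 of the graphs in $\mb P_n(l,d)$ have an $(l,d)$-partition with no such cycle in any part. By hypothesis these graphs are $H$-free.

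Let the sentence $\psi$ express $H$-freeness, and let $p_n(\varphi)$ be the proportion of models of $\varphi$ in $\mb P_n(l,d)$. By Theorem~\ref{HPS}, the proportion of models of $\varphi$ in $\Forb_n(H)$ is $p_n(\varphi\wedge\psi)/p_n(\psi)+o(1)$. This converges by Theorem~\ref{Kop}, since $p_n(\psi)$ is bounded away from 0.
\eop

\subsection{Proof of part (i)}
If $d\leq 1$ and $H$ has no $(l,d)$-partition, then the argument above gives a zero-one law. This covers $d=0$. So let $d=1$, and let $s+1$ be the least number of parts containing an edge in an $(l,1)$-partition of $H$. Then $0\leq s<l$. We show that typically $s$ parts carry large matchings, while the others contain boundedly many edges.

\begin{defin}{\rm
A {\em core} is a graph $C$ with a partition into classes $C_{s+1},\ldots,C_l$, each inducing a perfect matching. Classes may be empty. Its {\em completion} is obtained by adding $h$ new vertices to each class, adding new classes $C_1,\ldots,C_s$ which consist of $h$ disjoint edges each, and making every new vertex adjacent to all vertices outside its class. The core is {\em admissible} if its completion is $H$-free.

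If $\pi$ is an $(l,1)$-partition of $G$, then the core of $(G,\pi)$ is the subgraph induced by the endpoints of the inner edges of $V_{s+1},\ldots,V_l$. Let $\Omega_n[C]$ be the set of balanced such $(G,\pi)$ whose core is isomorphic to $C$, class by class.
}\end{defin}

\noindent
By the choice of $s$, the empty core is admissible, and each class of an admissible core has fewer than $h$ edges. So there are finitely many admissible cores. Any $h$ vertices of $G$ induce a subgraph of the completion of its core. Hence $\Omega_n[C]\subseteq\Omega_n(H)$ for admissible $C$.

\begin{lem}\label{core}
Almost every $(G,\pi)\in\Omega_n(H)$ has exactly $s$ parts with at least $n^{0.9}$ inner edges, and has an admissible core when these parts are listed first. Moreover a fixed formula defines $\pi$ in almost every member of $\Omega_n(H)$.
\end{lem}

\pf
Suppose that a balanced frame has $s+1$ parts with at least $n^{0.9}$ inner edges. Apply Lemma~\ref{join} to vertex sets of $h$ disjoint edges in these parts and to $h$-sets in the others. It shows that $G$ contains $H$ with probability $1-\exp(-cn^{1.8})$. By Observation~\ref{crude} we may disregard such frames.

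Let $\Omega_n^*$ be the set of all balanced $(G,\pi)$, whether $H$-free or not, in which $\pi$ is an $(l,1)$-partition and each of $V_{s+1},\ldots,V_l$ has fewer than $n^{0.9}$ inner edges. Deleting those edges gives a member of $\Omega_n(H)$. Thus $|\Omega^*_n|\leq2^{o(n)}|\Omega_n(H)|$, and we may disregard any subset of $\Omega_n^*$ of proportion $2^{-cn}$. We claim that the following hold outside such a subset.
\begin{itemize}
\item[(a)] For $i\leq s$ there are at least $|V_i|/4$ inner edges in $V_i$.
\item[(b)] Let $X$ be a set of at most $h$ vertices outside $V_i$. If $i\leq s$, then $h$ inner edges of $V_i$ are joined to $X$. If $i>s$, then $h$ isolated vertices of $G[V_i]$ are joined to $X$.
\item[(c)] The formula of Lemma~\ref{define}(a) defines $\pi$.
\end{itemize}
There are at least $\lfloor m/2\rfloor!$ matchings on $m$ vertices, and at most $2^mm^{m/4}$ of them have fewer than $m/4$ edges. This gives (a). Then (b) follows from the Chernoff bound, as there are at least $cn$ independent candidates for each $X$. Lemma~\ref{define} gives (c).

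Suppose now that (b) holds and that the completion of the core contains a copy of $H$. Keep the vertices of the copy which lie in the core. For $i=1,\ldots,l$ in turn, replace its new vertices of class $i$ by vertices supplied by (b), where $X$ is the set of vertices already placed outside $V_i$. This yields a copy of $H$ in $G$. So the core is admissible whenever $G$ is $H$-free.
\eop

\noindent
By Lemmas~\ref{transfer} and~\ref{core} and symmetry, we may compute limits in the disjoint union of the sets $\Omega_n[C]$, with $C$ admissible. Let $a(C)$ be the number of class-preserving automorphisms of $C$, and let $e(C)=\sum_{i<j}|C_i||C_j|$. For a balanced $\pi$ there are $(1+o(1))(n/l)^{|C|}/a(C)$ ways to place the core, and placing it decides $e(C)$ cross pairs. Hence
\begin{equation}\label{coreweight}
|\Omega_n[C]|\ \sim\ \frac{2^{-e(C)}}{a(C)}\Big(\frac nl\Big)^{|C|}\,|\Omega_n[\es]|.
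\end{equation}
So the distribution of the core converges. The limit is supported on the admissible cores with the most vertices and has rational probabilities. The next lemma therefore finishes the proof of Theorem~\ref{positive}.

\begin{lem}
For each admissible $C$, the sets $\Omega_n[C]$ satisfy a zero-one law.
\end{lem}

\pf
Fix a quantifier rank $k$, and call a component of an inner graph a {\em block}. Almost all matchings on $m$ vertices have at least $m/4$ edges and at least $m^{1/2-o(1)}$ isolated vertices \cite[Lemma 2.11]{Kop12}. So we may assume that every part has $n^{1/3}$ blocks of size 1, and that each of $V_1,\ldots,V_s$ has $n^{1/3}$ blocks of size 2. All other blocks of size 2 lie in the core.

Condition on the frame and on the core. The remaining cross edges are independent, so the following fails with probability at most $n^{O(1)}\exp(-cn^{1/3})$. For each part $V_i$, each of the block sizes just listed for it, and each set $X$ of at most $|C|+2k$ vertices containing the core, every pattern of adjacencies to $X\setminus V_i$ is realised by a block of that size in $V_i\setminus X$.

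On two graphs with this property, Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game. She starts from an isomorphism of the cores and maintains a part-preserving isomorphism between unions of blocks. When Spoiler picks a vertex in a new block, she matches the whole block.
\eop

\begin{rem}{\rm
Let $H$ be the bowtie, two triangles with one common vertex. Then $l=2$, $d=1$ and $s=0$. The largest admissible cores have one edge in each class, and their cross edges form a matching. There are 1, 4 and 2 such matchings with 0, 1 and 2 edges. So the two inner edges of a random bowtie-free graph lie on a common 4-cycle with limiting probability $2/7$. In contrast, the complete multipartite graphs of criticality 2 give zero-one laws \cite{Kop13}.
}\end{rem}

\section{Prescribing the parts by one forbidden subgraph}\label{prescribing}

\noindent
A {\em tuple} will be an $l$-tuple of graphs, where the graph $\es$ with no vertices is allowed. We say that $(G_1,\ldots,G_l)$ {\em contains} $(F_1,\ldots,F_l)$ if $G_i$ has a subgraph isomorphic to $F_i$ for every $i$. The {\em inner tuple} of a partitioned graph is its tuple of inner graphs. For a set $\mb T$ of tuples, let $\Omega_n(\mb T)$ be the set of partitioned graphs whose inner tuple contains no member of $\mb T$.

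\begin{prop}\label{universal}
Let $l\geq3$ and $d\geq1$. Let $\mb T$ be a finite set of tuples of $l$-colourable graphs without isolated vertices, closed under permuting coordinates. Suppose that $(K_{1,d+1},\es,\ldots,\es)\in\mb T$ and that $(K_{1,d},\es,\ldots,\es)$ contains no member of $\mb T$. Then there is a graph $H$, with chromatic number $l+1$ and criticality $d+1$, such that each sentence has the same proportion of models, up to $o(1)$, in $\Forb_n(H)$ and in $\Omega_n(\mb T)$.
\end{prop}

\noindent
Graphs with a prescribed set of proper colourings go back to M\"uller \cite{Mul}. We need control over $(l,d)$-partitions as well, and obtain it from the following theorem of Greenwell and Lov\'asz.

\begin{fact}\label{GL}\cite{GL}
Let $l\geq3$, and let two elements of $[l]^r$ be adjacent when they differ in every coordinate. Every proper $l$-colouring of this graph has the form $a\mapsto\sigma(a_j)$, for some $j\in[r]$ and some permutation $\sigma$ of $[l]$.
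\end{fact}

\begin{lem}\label{gadget}
For $\mb T$ as in Proposition~\ref{universal} there is a graph $H$ with the following properties.
\begin{itemize}
\item[(a)] For each $(F_1,\ldots,F_l)\in\mb T$, the graph $H$ has a partition whose $i$th part induces $F_i$ plus isolated vertices, with no edges between $F_i$ and $F_{i'}$ for $i\neq i'$.
\item[(b)] The inner tuple of every $(l,d)$-partition of $H$ contains a member of $\mb T$.
\end{itemize}
This graph has chromatic number $l+1$ and criticality $d+1$.
\end{lem}

\pf
List $\mb T$ as $(F^j_1,\ldots,F^j_l)$, $j\in[r]$. Start with the disjoint union of all the $F_i^j$. Give each vertex $x$ of $F^j_i$ a vector $\gamma(x)\in[l]^r$, in such a way that $\gamma(x)_j=i$ and each other coordinate is a proper colouring of $F^j_i$. For each $a\in[l]^r$ add an independent set $W_a$ of size $ld+1$. Join $W_a$ to $W_b$ when $a$ and $b$ differ in every coordinate. Join $x$ to $W_a$ when $\gamma(x)$ and $a$ differ in every coordinate. This is $H$. Partitioning its vertices by the $j$th coordinate proves (a).

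Consider an $(l,d)$-partition of $H$. For each $a$ choose a part, with index $g(a)$, which contains $d+1$ vertices of $W_a$. No vertex joined to $W_a$ lies in that part. So $g$ is a proper colouring of $[l]^r$, and $g(a)=\sigma(a_j)$ by Fact~\ref{GL}. A vertex $x$ of $F^j_i$ is joined to sets $W_a$ with every value $a_j\neq i$, so it lies in part $\sigma(i)$. This proves (b).

If $H$ became $l$-colourable after removing at most $d$ edges at one vertex, then by (b) the tuple $(K_{1,d},\es,\ldots,\es)$ would contain a member of $\mb T$. So this does not happen. By (a), removing $d+1$ suitable edges at one vertex does make $H$ $l$-colourable.
\eop

\noindent
{\bf Proof of Proposition~\ref{universal}.}
Take $H$ from Lemma~\ref{gadget}, with $h$ vertices. The inner graphs of members of $\Omega_n(\mb T)$ have maximum degree at most $d$, so (b) gives $\Omega_n(\mb T)\subseteq\Omega_n(H)$. It suffices to show that
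\begin{equation}\label{same}
|\Omega_n(H)\setminus\Omega_n(\mb T)|=o(|\Omega_n(H)|).
\end{equation}
Indeed, Lemma~\ref{define} applies to almost all members of $\Omega_n(\mb T)$, and Lemma~\ref{transfer} and Theorem~\ref{HPS} then give the result.

Let $\varepsilon=2^{-h-3}/l$. Call $(G,\pi)$ {\em dense} if, whenever $Y_i\subseteq V_i$ and $|Y_i|\geq\varepsilon n$ for all $i$, the $Y_i$ have pairwise joined subsets of size $h$. By Lemma~\ref{join}, this fails with probability at most $2^ne^{-cn^2}$. By Observation~\ref{crude} we need only count balanced dense members of $\Omega_n(H)$.

An {\em obstruction} in a frame is the vertex set $X$ of a copy of a member of $\mb T$ in the inner tuple. Note that $|X|\leq h$. If $G$ is dense and $H$-free, then for each obstruction $X$ there is an $i$ such that fewer than $\varepsilon n$ vertices of $V_i\setminus X$ are joined to $X\setminus V_i$. Otherwise density and Lemma~\ref{gadget}(a) would produce a copy of $H$.

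For each balanced frame with an obstruction, fix a maximal family $X_1,\ldots,X_t$ of disjoint obstructions. Put $t'=\min(t,\lfloor n/(4lh)\rfloor)$ and $Z=X_1\cup\ldots\cup X_{t'}$. For $j\leq t'$ let $E_j$ be the event that, for some $i$, fewer than $\varepsilon n$ vertices of $V_i\setminus Z$ are joined to $X_j\setminus V_i$. These events depend on disjoint sets of cross pairs. Since $|V_i\setminus Z|\geq n/(2l)$, each has probability at most $e^{-cn}$ by the Chernoff bound. Hence $G$ is dense and $H$-free with probability at most $e^{-cnt'}$.

Observation~\ref{crude} now disposes of the frames with $t'<t$. In any other frame, delete the inner edges meeting $Z$. The result has no obstruction, because the family was maximal and the members of $\mb T$ have no isolated vertices. For a given $t$, each resulting frame arises from at most $(n+1)^{(d+1)ht}$ frames. So the partitioned graphs which remain to be counted number at most
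\[
|\Omega_n(\mb T)|\sum_{t\geq1}(n+1)^{(d+1)ht}e^{-cnt}=o(|\Omega_n(\mb T)|).
\]
This proves \eqref{same}.
\eop

\section{Non-convergence with a colour-critical vertex}\label{resonance}

\noindent
We now prove Theorem~\ref{negative}. The main task is to find two different prescriptions for the inner graphs which give the same count up to a bounded factor.

\subsection{Unions of short paths and cycles}
For $k\geq3$ and $S\subseteq\{3,\ldots,k\}$, let $\mb C(k,S)$ be the class of graphs whose components are paths with at most $k$ vertices or cycles with length in $S$. Let $\mb C(1,\es)$ be the class of edgeless graphs. Each of these classes is closed under subgraphs and is defined by finitely many forbidden subgraphs.

Fix one of them, and let $m!\,b(m)$ be its number of members on $[m]$. Then $\sum_m b(m)x^m=e^{P(x)}$, where
\[
P(x)=\sum_{j=1}^kp_jx^j=x+\sum_{j=2}^k\frac{x^j}2+\sum_{j\in S}\frac{x^j}{2j}.
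\]
Put
\[
q=kp_k,\qquad \beta_i=\frac{(k-i)p_{k-i}}q,\qquad B(y)=1+\sum_{i=1}^{k-1}\beta_iy^i,
\]
and let $g_i$ be the coefficient of $y^i$ in $B(y)^{i/k}$. For $k\geq3$ we have $q=(k+1)/2$ if $k\in S$, and $q=k/2$ otherwise.

\begin{lem}\label{asymptotics}
(a) There is a constant $\kappa$ such that
\[
\log b(m)=-\frac mk\log\frac m{eq}+\sum_{i=1}^{k-1}\frac{k\,q^{i/k}g_i}{i(k-i)}\,m^{1-i/k}-\frac12\log m+\kappa+o(1).
\]
(b) $b(m+x)/b(m)\sim(q/m)^{x/k}$, uniformly for integers $|x|\leq\log^2m$.\\
(c) Almost every member on $[m]$ has every connected member of the class as a component.
\end{lem}

\pf
Let $r>0$ solve $rP'(r)=m$, and put $L(m)=P(r)-m\log r$. Hayman's saddle point formula \cite{Hay} for the exponential of a polynomial with positive coefficients gives $b(m)\sim e^{L(m)}/\sqrt{2\pi km}$. As a function of a real variable, $L$ satisfies $L'(m)=-\log r$. With $y=1/r$ and $w=(q/m)^{1/k}$, the equation for $r$ reads $y=wB(y)^{1/k}$. By Lagrange inversion, for large $m$,
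\[
L'(m)=\log y=\log w+\sum_{i\geq1}\frac{g_i}iw^i .
\]
Here $g_k=0$ because $B$ has degree less than $k$, and the terms with $i>k$ are integrable at infinity. Integration gives (a), and (b) follows from (a).

Let $X$ count the components isomorphic to a given connected member with $j$ vertices and $a$ automorphisms. By (b),
\[
\mathbb EX=\frac{b(m-j)}{a\,b(m)}\to\infty,\qquad \mathbb EX(X-1)=\frac{b(m-2j)}{a^2b(m)}\sim(\mathbb EX)^2 .
\]
Chebyshev's inequality gives (c).
\eop

\begin{lem}\label{weights}
Let $k\geq7$, and let $\mc S$ be either the family of all $S\subseteq\{3,\ldots,k\}$ which contain $k$ or the family of all those which do not. There are rational numbers $w(k,S)$, $S\in\mc S$, such that
\[
\sum_{S\in\mc S}w(k,S)=1\qquad\text{and}\qquad\sum_{S\in\mc S}w(k,S)\,g_i(S)=0\quad\text{for }1\leq i<k .
\]
\end{lem}

\pf
The $g_i$ are rational-valued functions on $\mc S$. By linear algebra it is enough to show that no combination $\sum_{i\leq I}\lambda_ig_i$, with $1\leq I<k$ and $\lambda_I\neq0$, is constant.

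On $\mc S$ the numbers $q$, $\beta_{k-2}$ and $\beta_{k-1}$ are fixed. The numbers $\beta_1,\ldots,\beta_{k-3}$ independently take two values each, which differ by $\delta=1/(2q)$. Write $\Delta_u$ for the difference operator in $\beta_u$. Each $g_i$ is a polynomial in the $\beta_u$ which is homogeneous of weight $i$ when $\beta_u$ has weight $u$.

If $I\leq k-3$, then applying $\Delta_I$ to the combination gives $\lambda_I\frac Ik\delta\neq0$. If $I\geq k-2$, then $2<I-2\leq k-3$. The only monomial of weight at most $I$ divisible by $\beta_2\beta_{I-2}$ is this product itself. So applying $\Delta_2\Delta_{I-2}$ gives $\lambda_I\frac Ik(\frac Ik-1)\delta^2\neq0$.
\eop

\begin{lem}\label{twolists}
For every sufficiently large $l$ there are classes $\mb A_i=\mb C(k_i,S_i)$ and $\mb A'_i=\mb C(k_i,S_i')$, $i\in[l]$, with the following properties. Here $b_i,q_i$ belong to $\mb A_i$, we put $v_i=k_i^{-1}\log_2q_i$, and primed symbols refer to $\mb A_i'$.
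\begin{itemize}
\item[(a)] $\prod_ib_i(m)\big/\prod_ib'_i(m)$ has a finite positive limit.
\item[(b)] $\sum_iv_i/k_i=\sum_iv_i'/k_i$.
\item[(c)] All $v_i$ and $v_i'$ lie in $[0,1)$, and the multisets $\{v_i\}$ and $\{v_i'\}$ differ.
\end{itemize}
\end{lem}

\pf
There are rational numbers $z_{16},\ldots,z_{100}$, not all zero, with
\begin{equation}\label{primes}
\sum_k\frac{z_k}k\log\frac{k+1}k\ =\ \sum_k\frac{z_k}{k^2}\log\frac{k+1}k\ =\ 0 .
\end{equation}
Indeed, after expanding in the logarithms of the 26 primes up to 101, it suffices to solve 52 homogeneous rational equations in 85 unknowns.

Put $N(k,S)=Dz_kw(k,S)$ if $k\in S$, and $N(k,S)=-Dz_kw(k,S)$ otherwise, where the positive integer $D$ clears all denominators. If $N(k,S)>0$, put $N(k,S)$ copies of $\mb C(k,S)$ on the first list. If $N(k,S)<0$, put $-N(k,S)$ copies on the second. For each $k$ we have $\sum_SN(k,S)=0$. So the lists have the same length and can be ordered to have the same $k_i$. Pad both to length $l$ with $\mb C(1,\es)$, for which $q=1$.

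Multiply the expansions of Lemma~\ref{asymptotics}(a) by $N(k,S)$ and add them. The terms in $m^{1-i/k}$, $1\leq i<k$, cancel by Lemma~\ref{weights}. The terms $\frac mk\log q$ cancel by the first equation in \eqref{primes}. The other non-constant terms depend only on $k$, so they cancel too. This proves (a). The second equation in \eqref{primes} is (b).

For $k\geq16$ we have $k\log(1+2/k)<2<\log(k/2)$, and hence
\[
0<\frac1{k+1}\log_2\frac{k+2}2<\frac1k\log_2\frac k2<\frac1k\log_2\frac{k+1}2<1 .
\]
So different pairs $(k,q)$ give different values of $v$. The multiplicities of the pair $(k,(k+1)/2)$ in the two lists differ by $Dz_k$, which proves (c).
\eop

\subsection{Proof of Theorem~\ref{negative}}
Let $l\geq4$ be large enough for Lemma~\ref{twolists}, and let $d\geq2$. Let $\mb R$ consist of the tuples which, after a permutation of coordinates, belong to $\prod_i\mb A_i$ or to $\prod_i\mb A_i'$, together with the tuples whose edges form a star with at most $d$ edges. Let $\mb T$ be the set of minimal tuples outside $\mb R$, up to isomorphism.

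The class $\mb R$ is a finite union of classes, each defined by excluding finitely many tuples. So every tuple outside $\mb R$ contains one of bounded size, and $\mb T$ is finite. Members of $\mb T$ have no isolated vertices. Their graphs are 4-colourable, since deleting any edge makes them 3-colourable. Also $(K_{1,d+1},\es,\ldots,\es)\in\mb T$ and $(K_{1,d},\es,\ldots,\es)\in\mb R$. By Proposition~\ref{universal}, it remains to find a sentence whose proportion of models does not converge in $\Omega_n(\mb T)$. This is the set of partitioned graphs with inner tuple in $\mb R$.

Let $W_n$ and $W_n'$ count the partitioned graphs with inner tuple in $\prod_i\mb A_i$ and $\prod_i\mb A'_i$ respectively. The stars contribute only $o(W_n)$ to $|\Omega_n(\mb T)|$, since there are polynomially many of them and some $\mb A_i$ contains all matchings. Let $\varphi$ say that the formula of Lemma~\ref{define}(a) defines a partition into $l$ parts, and that these can be ordered so that the components of the $i$th inner graph are, up to isomorphism, exactly the connected members of $\mb A_i$. By Lemma~\ref{asymptotics}(c), the inner graphs almost always determine the classes from which they were chosen. The two lists are not rearrangements of each other, by Lemma~\ref{twolists}(c). So $\varphi$ has proportion
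\begin{equation}\label{proportion}
\frac{aW_n}{aW_n+a'W_n'}+o(1),
\end{equation}
where $a$ and $a'$ are the numbers of distinct rearrangements of the two lists.

We evaluate $W_n/W_n'$ along special sequences. Fix $s\in\mathbb Z$, let $\tau$ tend to infinity through the common multiples of the $k_i$, and put
\[
m=2^\tau,\qquad t_i=\tau/k_i,\qquad n=lm-\sum_it_i+s .
\]
Write $|V_i|=m+x_i$. Then $e(\pi)+\frac12\|x\|^2$ depends only on $n$ and $m$, where $\|\cdot\|$ is the Euclidean norm. By Observation~\ref{crude},
\[
W_n\ \sim\ \Lambda\prod_ib_i(m)\cdot\sum_x2^{-\|x\|^2/2}\prod_i\frac{b_i(m+x_i)}{b_i(m)} .
\]
Here $\Lambda$ depends only on $n$ and $m$, and $x$ ranges over the integer vectors with sum $n-lm$ that give balanced partitions.

Repeated use of Lemma~\ref{asymptotics}(b) shows that the last product is at most $m^{O(\|x\|)}$. So the terms with $\max_i|x_i|>\log^2m$ sum to $o(1)$. In the other terms the product is $(1+o(1))2^{\langle x,v-t\rangle}$. Substitute $y=x+t$, so that $\sum_iy_i=s$ and
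\[
-\tfrac12\|x\|^2+\langle x,v-t\rangle=\tfrac12\|t\|^2-\langle t,v\rangle-\tfrac12\|y\|^2+\langle y,v\rangle .
\]
Since $\frac12\|t\|^2-\langle t,v\rangle\to\infty$, we obtain
\[
W_n\sim\Lambda\,2^{\|t\|^2/2-\langle t,v\rangle}\,\theta_s\prod_ib_i(m),\qquad
\theta_s=\sum_{\substack{y\in\mathbb Z^l\\ y_1+\cdots+y_l=s}}2^{-\|y\|^2/2+\langle y,v\rangle}.
\]
The same holds for $W_n'$, with the same $\Lambda$ and $t$. By Lemma~\ref{twolists}(a) and (b), the ratio $W_n/W_n'$ tends to $\rho\,\theta_s/\theta_s'$ along this sequence, where $\rho>0$ does not depend on $s$.

Suppose that \eqref{proportion} converges. Then $\theta_s/\theta_s'$ is independent of $s$, so the functions $\sum_s\theta_sz^s$ and $\sum_s\theta'_sz^s$ on $\mathbb C\setminus\{0\}$ are proportional. Now
\[
\sum_{s\in\mathbb Z}\theta_sz^s=\prod_{i=1}^l\vartheta(2^{v_i}z),\qquad\text{where }\ \vartheta(z)=\sum_{y\in\mathbb Z}2^{-y^2/2}z^y .
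\]
By Jacobi's triple product identity,
\[
\vartheta(z)=\prod_{j\geq1}(1-2^{-j})(1+2^{1/2-j}z)(1+2^{1/2-j}z^{-1}).
\]
The zeros of $\vartheta$ are thus the simple zeros $-2^{j+1/2}$, $j\in\mathbb Z$. Hence the zeros of $\sum_s\theta_sz^s$, with multiplicities, determine the multiset of the $v_i$ modulo 1. This contradicts Lemma~\ref{twolists}(c).
\eop

\section{Non-convergence for every chromatic number}\label{stars}

\noindent
We turn to Theorem~\ref{wild}. Fix $l\geq2$, and let $\Omega_n$ now be the set of partitioned graphs whose inner graphs are $P_4$-free. We first show that $\Omega_n$ describes almost all $H_l$-free graphs. We then use the stars in the inner graphs to quantify over relations.

\subsection{Random $P_4$-free graphs}
The components of a $P_4$-free graph are triangles and stars, where single vertices and edges count as stars. Let $f(m)$ be the number of $P_4$-free graphs on $[m]$, and put $u=m/\sqrt{\log m}$. Call such a graph {\em typical} if it has at most $u$ components, and any $m^{0.9}$ or fewer components have at most $u$ vertices in total.

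\begin{lem}\label{typical}
(a) All but a proportion $2^{-\omega(m)}$ of the $P_4$-free graphs on $[m]$ are typical.\\
(b) Fix $\delta>0$ and $t\geq1$. In a large typical graph, every set $Y$ of at least $\delta m$ vertices contains $t$ leaves of each of at least $m^{0.9}$ stars.\\
(c) For fixed $j\geq4$, almost all $P_4$-free graphs on $[m]$ have at least $\log^2m$ components which are stars with exactly $j$ leaves.
\end{lem}

\pf
(a) Fix $\lceil m/\log m\rceil$ centres and attach every other vertex to one of them. This gives $\log f(m)\geq m\log m-m\log\log m-O(m)$.

Choose a root in each component, namely the centre in the case of a star. The graph is determined by the set of roots, the set of roots of triangles, and the map sending the other vertices to their roots. So at most $4^mm^{m-u}$ graphs have more than $u$ components. If the second condition fails, specify also the vertices of the offending components. At least $u-m^{0.9}$ of the non-roots then have only $m^{0.9}$ possible roots, which gives at most $8^mm^{m-(u-m^{0.9})/10}$ graphs. Both bounds are $2^{-\omega(m)}f(m)$.

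(b) The components with at most $t+2$ vertices in $Y$ cover at most $(t+2)u$ vertices of $Y$. The other components are stars with at least $t$ leaves in $Y$. If there were fewer than $m^{0.9}$ of them, we would have $|Y|\leq(t+3)u<\delta m$.

(c) Consider a typical graph with fewer than $\log^2m$ such components. At least $m/2$ of its vertices are leaves of stars with at least $2j+2$ leaves. Choose a sequence of $j+1$ of these vertices, detach them, and make them into a new star centred at the first. There are at least $(m/3)^{j+1}$ choices. The new graph has exactly one more star with $j$ leaves. So it arises in at most $(1+\log^2m)\,j!\,u^{j+1}$ ways. The graphs considered therefore have proportion $O\big((\log m)^{2-(j+1)/2}\big)=o(1)$.
\eop

\subsection{The structure of $H_l$-free graphs}
We use the main theorem of Balogh, Bollob\'as and Simonovits \cite{BBS}, in the following form.

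\begin{fact}\label{BBS}\cite{BBS}
Let $H$ have chromatic number $l+1\geq3$. Suppose that $H$ is a subgraph of the join of a graph $F$ and $l-1$ edgeless graphs. Then there is a constant $a$ such that almost every $H$-free graph has a set of at most $a$ vertices whose removal leaves a graph with a partition into $l$ parts, each inducing an $F$-free graph.
\end{fact}

\begin{prop}\label{structure}
Every graph underlying a member of $\Omega_n$ is $H_l$-free, and almost every $H_l$-free graph underlies a member of $\Omega_n$. Each property of graphs has the same proportion, up to $o(1)$, in $\Forb_n(H_l)$ and in $\Omega_n$.
\end{prop}

\pf
Suppose that $H_l$ is partitioned into $l$ parts which are $P_4$-free. Each of the $l-1$ independent sets in the definition of $H_l$ has two vertices in some part. That part contains at most one vertex outside the set, since it has no 4-cycle. So these $l-1$ parts are distinct, and together they meet at most $l-1$ of the $l$ paths. The last part then contains a whole path, a contradiction. This proves the first assertion.

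By Observation~\ref{crude} and Lemmas~\ref{typical} and~\ref{define}(b), Lemma~\ref{transfer} applies to $\Omega_n$. It remains to show that only $o(|\Omega_n|)$ graphs are $H_l$-free and underlie no member of $\Omega_n$.

Apply Fact~\ref{BBS} with $F$ the union of $l$ disjoint copies of $P_4$. Then remove a maximal family of disjoint copies of $P_4$ from each part. We find a constant $a$ such that almost every $H_l$-free $G$ has a set $A$, with $|A|\leq a$, and a partition $\pi=(V_1,\ldots,V_l)$ of $[n]\setminus A$ into $P_4$-free parts. The count in Observation~\ref{crude}(a) allows us to assume that $\pi$ is balanced. Fix $0<\delta\leq1/(64l)$ with $a\delta\log(e/\delta)<1/(512l)$, and consider the following property.
\begin{itemize}
\item[$(*)$] Whenever $Y_i\subseteq V_i$ and $|Y_i|\geq\delta n$ for all $i$, there are pairwise joined subgraphs $M_i\subseteq G[V_i]$ such that $M_i$ consists of $l+4$ disjoint stars, each with $l+1$ leaves, all in $Y_i$.
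\end{itemize}
For given $A$ and $\pi$ there are at most $|\Omega_n|$ possibilities for $G-A$. By Lemma~\ref{typical}(a),(b) and Lemma~\ref{join}, property $(*)$ fails for a proportion at most $2^{-\omega(n)}+2^n\exp(-cn^{1.8})$ of them. There are only $2^{O(n)}$ choices of $A$, $\pi$ and the edges meeting $A$. So we may assume $(*)$.
\medskip

\noindent
{\em Claim.} (a) If $Q$ is a copy of $P_4$ in $G$ and $i\in[l]$, then for some $j\neq i$ fewer than $\delta n$ vertices of $V_j$ are joined to $Q$.\\
(b) Each $x\in A$ has fewer than $\delta n$ neighbours in some part.
\medskip

\noindent
{\em Proof of the claim.}
If (a) fails, apply $(*)$ with $Y_i=V_i$ and with $Y_j$ the set of vertices of $V_j$ joined to $Q$, for $j\neq i$. Discard the at most four stars which meet $Q$. For each $j\neq i$ take a star of $M_j$, with centre $c_j$ and set of leaves $B_j$. In $l-1$ stars of $M_i$ take paths with three vertices, and prolong each by a different $c_j$. Together with $Q$ we have $l$ disjoint copies of $P_4$, all joined to every $B_j$. The $B_j$ are pairwise joined, so $G$ contains $H_l$.

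If (b) fails, apply $(*)$ with $Y_j$ the neighbourhood of $x$ in $V_j$, for all $j$. Let $Q$ consist of $x$ followed by a leaf, the centre and another leaf of one star of $M_1$. Then $Q$ is joined to all leaves of $M_2,\ldots,M_l$, and the same construction gives a copy of $H_l$.
\eop

\noindent
Put each $x\in A$ into a part given by (b). This yields a partition $\pi'=(U_1,\ldots,U_l)$ of $[n]$. We count the graphs $G$ for which $(G,\pi')\notin\Omega_n$.

Given $\pi'$, there are $n^{O(1)}$ choices of $A$, at most $\prod_if(|U_i|)$ choices of the $G[V_i]$, and $O\big((e/\delta)^{a\delta n}\big)$ choices of the inner edges meeting $A$. These choices determine the inner graphs. Fix a copy $Q$ of $P_4$ in one of them, say $G[U_i]$. For $j\neq i$, the number of vertices of $V_j$ joined to $Q$ is binomial with mean at least $n/(32l)$. By the Chernoff bound, at most $l\,e^{-n/(256l)}2^{e(\pi')}$ choices of the cross edges satisfy (a). Finally,
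\[
\sum_{\pi'}2^{e(\pi')}\prod_if(|U_i|)=|\Omega_n| .
\]
By the choice of $\delta$ the total is at most $n^{O(1)}e^{-n/(512l)}|\Omega_n|$.
\eop

\subsection{Proof of Theorem~\ref{wild}}
Let $\xi$ be the formula of Lemma~\ref{define}(b). In any graph, let $L(v)$ be the set of neighbours $w$ of $v$ such that $\xi(v,w)$ holds. For a vertex set $X$, let $\mc F(X,v)$ be the family of the sets $\{x\in X: x\text{ is adjacent to }w\}$, for $w\in L(v)$.

\begin{defin}{\rm
For $k\geq4$, a graph is {\em $k$-universal} if $\xi$ defines an equivalence relation on it and the following hold.
\begin{itemize}
\item[(a)] For $4\leq j\leq k$, every class has a vertex $u$ with $|L(u)|=j$.
\item[(b)] If $X$ is a set of at most $2k$ vertices in one class, then every family of subsets of $X$ which contains $\es$ equals $\mc F(X,v)$ for some $v$.
\end{itemize}
}\end{defin}

\begin{lem}\label{kuniversal}
For each $k$, almost all members of $\Forb_n(H_l)$ are $k$-universal.
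\end{lem}

\pf
By Proposition~\ref{structure} we may work in $\Omega_n$, where $\xi$ almost always defines the partition. By Lemma~\ref{typical}(c) we may assume that each inner graph has at least $c\log^2n$ stars with exactly $j$ leaves, for every $j$ with $4\leq j\leq4^k$. This gives (a).

For (b), fix $X$ and the family, which has at most $4^k$ members. Each star with $4^k$ leaves in another part realises the family with probability at least $2^{-2k4^k}$, independently of the other stars. So (b) fails with probability $O(n^{2k})\exp(-c\log^2n)=o(1)$.
\eop

\noindent
Finitely many families of subsets can encode a relation on $X$. A linear order is encoded by its family of initial segments. Given the order, an $r$-tuple is determined by its set of entries together with the pattern of equalities and inequalities among its coordinates. So an $r$-ary relation is encoded by one family for each pattern. If $X$ is definable and the families have the form $\mc F(X,v)$, then the decoding is first-order, with the vertices $v$ as parameters. This gives formulas of two kinds.

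First, let $\chi$ be a sentence in any finite relational vocabulary. We can compute a formula $\chi^*(u)$ saying that some parameters encode a linear order on $L(u)$ and relations which make $L(u)$ a model of $\chi$. In every graph, $\chi^*(u)$ implies that $\chi$ has a model of size $|L(u)|$. In a $k$-universal graph the converse holds if $1\leq|L(u)|\leq k$.

Second, let $u'\preceq u$ say that some parameters encode a linear order on $L(u)\cup L(u')$ and an injection from $L(u')$ into $L(u)$. In every graph this implies $|L(u')|\leq|L(u)|$. In a $k$-universal graph the converse holds if $\xi(u,u')$ and $1\leq|L(u)|\leq k$.
\medskip

\noindent
{\bf Proof of part (ii).}
Given a sentence $\chi$, let $\chi_U$ say that a new unary predicate $U$ is non-empty and that $\chi$ holds when relativised to $U$. If $\chi$ has no finite model, then $\exists u\,\chi_U^*(u)$ is false in every graph. Otherwise $\chi_U$ has models of all large sizes, and by Lemma~\ref{kuniversal} the sentence $\exists u\,\chi_U^*(u)$ is true in almost all members of $\Forb_n(H_l)$. Finite satisfiability is undecidable by Trakhtenbrot's theorem (see \cite{EF}), and (ii) follows.
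\eop

\noindent
{\bf Proof of part (i).}
Let $N(k)$ be the least $n\geq k$ such that a proportion at least $1-1/k$ of $\Forb_n(H_l)$ is $k$-universal. It exists by Lemma~\ref{kuniversal} and can be computed by exhaustive search. Let $T(k)$ be the running time of a fixed machine which computes it, and define
\[
t_0=4,\qquad t_{i+1}=t_i+N(t_i)+T(t_i).
\]
All $t_i\leq k$ can be listed in time polynomial in $k$, by stopping each computation after $k$ steps. By the theorem of Jones and Selman \cite{JS}, a set of positive integers whose membership is decidable in time polynomial in the integer itself is the set of sizes of the finite models of some sentence. So there are sentences $\chi_0$ and $\chi_1$ whose finite models have exactly the sizes $t_0,t_2,t_4,\ldots$ and $t_1,t_3,t_5,\ldots$ respectively. Let $\varphi$ be
\[
\exists u\,\Big(\chi_0^*(u)\ \wedge\ \forall u'\,\big(\xi(u,u')\wedge\chi_1^*(u')\ \to\ u'\preceq u\big)\Big).
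\]
Consider a $t_i$-universal graph with $N(t_i)$ vertices, where $i\geq1$. Since $N(t_i)<t_{i+1}$, every vertex $u$ satisfying $\chi_0^*$ or $\chi_1^*$ has $|L(u)|\leq t_i$.

If $i$ is even, any $u$ with $|L(u)|=t_i$ witnesses $\varphi$. If $i$ is odd, every $u$ satisfying $\chi_0^*$ has $|L(u)|<t_i$. Its class contains a vertex $u'$ with $|L(u')|=t_i$, which satisfies $\chi_1^*$ but not $u'\preceq u$. So $\varphi$ is false. Thus for $n=N(t_i)$ the proportion of models of $\varphi$ in $\Forb_n(H_l)$ is at least $1-1/t_i$ when $i$ is even, and at most $1/t_i$ when $i$ is odd.
\eop

\end{document}
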